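\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\states}{\mathfrak{S}}
\newcommand{\jb}{\overline{\jmath}}
\newcommand{\rd}[1]{\lfloor #1 \rceil}
\newcommand{\Sp}{\operatorname{Sp}}
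\newcommand{\SO}{\operatorname{SO}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Lattice models for Whittaker functions and Koornwinder polynomials]{Solvable lattice models for Iwahori Whittaker functions of classical groups and Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two solvable colored lattice models.
The first is a three-parameter U-turn model that deforms the quasi-solvable models of Buciumas and Scrimshaw for $\Sp_{2n}$ and $\SO_{2n+1}$ Demazure atoms.
It computes all values of the Iwahori Whittaker functions in types $B$, $C$ and $D$, and hence all Demazure atoms and characters in these types.
The second model has two reflecting boundaries.
Its partition functions are the nonsymmetric Koornwinder polynomials, for every weight and with all six parameters free.
We deduce a matrix product formula for every symmetric Koornwinder polynomial.
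\end{abstract}

\maketitle

\section{Introduction}

The Yang--Baxter equation allows one to exchange two rows of a lattice model, and so turns a local identity into a functional equation for the partition function.
Cherednik~\cite{Che84} and Sklyanin~\cite{Skl88} found its companion for a model with a reflecting boundary, the reflection equation.
Together the two equations play the role of the braid relations of type $B$.

Coloring the paths of a model, as in the work of Borodin and Wheeler~\cite{BW18}, makes these functional equations into Hecke algebra recursions.
In type $A$ this has produced models at three levels of generality: Demazure atoms~\cite{BBBG21}, their $t$-deformations the Iwahori Whittaker functions~\cite{BBBG24}, and the nonsymmetric Macdonald polynomials, which depend on $q$ and $t$~\cite{BW19,CdGW15}.

Buciumas and Scrimshaw~\cite{BS22} reached the first level in types $B$ and $C$.
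They colored a specialization of Ivanov's U-turn model~\cite{Iva12} and obtained the Demazure atoms and characters of $\Sp_{2n}$ and $\SO_{2n+1}$.
Their models are only quasi-solvable, since one of the four $R$-matrices does not exist, and they left the $t$-deformation open.
Zhong~\cite{Zho21,Zho24} constructed stochastic colored U-turn models with recursions related to the Demazure--Lusztig operators of type $C$.
An uncolored model for the symmetric Hall--Littlewood polynomials of type $BC$ is due to Wheeler and Zinn-Justin~\cite{WZJ16}.

The purpose of this paper is to reach the other two levels.
Let $T_w$ denote the Demazure--Lusztig operators of the hyperoctahedral group, with a bulk parameter $t$ and boundary parameters $a,b$.
Our first main result, Theorem~\ref{thm:first}, gives a solvable U-turn model with partition function
\[
Z(\states_{\nu,\tau,w};\zz) = t_\tau\, T_w T_\tau^{-1} \zz^{\nu}.
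\]
Three choices of $(a,b)$ give all values of the Iwahori Whittaker functions in types $B$, $C$ and $D$.
At $t=0$ we recover both main formulas of~\cite{BS22} and extend them to spin weights and to type $D$.
The atom models of~\cite{BS22} are recovered state by state.

The top level consists of the nonsymmetric Koornwinder polynomials $E_\mu$~\cite{Sah99}.
They have alcove walk formulas~\cite{OS18,RY11}; see~\cite{CGR26} for further formulas.
Their connection with the open exclusion process~\cite{CGdGW16} suggests that they should also have a matrix product formula, that is, a lattice model with one row for each variable.
To our knowledge this was known only for special shapes: Finn and Vanicat~\cite{FV17} treated the partitions $(m^n)$, and Corteel, Mandelshtam and Williams~\cite{CMW24} the weights in $\{-1,0,1\}^n$.
Our second main result, Theorem~\ref{thm:second}, gives a solvable model with
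\[
Z_{w\cc}(\zz) = \Omega(\cc)\, E^w_\mu(\zz)
\]
for every $\mu \in \ZZ^n$ and every signed permutation $w$.
Here $E^w_\mu$ is the monic multiple of $T_wE_\mu$, and $\Omega(\cc)$ is an explicit product.
Summing over the boundary colors gives the symmetric Koornwinder polynomial (Corollary~\ref{cor:symmetric}).

Let us describe the proofs.
In the first model, the $\Gamma$ rows carry the monochrome weights of~\cite{BBBG24}, and the $\Delta$ rows are essentially their inverses.
Sklyanin's argument then gives the type $A$ recursion.
The new ingredient is a half block of columns next to the U-turns.
It moves the empty spin to the middle of the order on the colors, where the reflection equation has the solution that we need.
At $t=0$ the half block is absorbed into the U-turn.
The last recursion is a computation with a single path.

In the second model, the columns are indexed by the walls that a ray crosses in an affine hyperplane arrangement, as in the alcove model of Lenart and Postnikov~\cite{LP08}.
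Each alcove has its own $R$-matrix and two $K$-matrices, and a column carrying a $t$-boson intertwines the matrices on the two sides of its wall.
We borrow this viewpoint on wall crossing from~\cite{OkS22}.
A constant vector solves the boundary $q$KZ equations in the first alcove, and the columns transport it to a solution in the last.
The passage from such solutions to Koornwinder polynomials is as in~\cite{CGdGW16,FV17,SV15}.
With one pair of colors, the construction is a variant of that of~\cite{FV17}, whose boundary vectors go back to~\cite{DEHP93}.

The two models have different geometries, and we do not obtain the first as a state-by-state limit of the second.
Also, the type $D$ weights have signs even at $t=0$, so they do not give a key algorithm like that of~\cite{BS22}.

Section~\ref{sec:background} recalls the Hecke operators and sets up the $R$-matrices common to both models.
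Section~\ref{sec:whittaker} treats the U-turn model, and Section~\ref{sec:koornwinder} the Koornwinder model.

Frechette, Friedberg and Gustafsson~\cite{FFG26} recently computed the Iwahori Whittaker functions of unramified quasi-split groups, and they announce lattice models for them in joint work with Westerlund.
We have not seen that work, which may overlap with Section~\ref{sec:whittaker}.

\section{Background}
\label{sec:background}

We write $[P]=1$ if the statement $P$ is true and $[P]=0$ otherwise.

\subsection{Signed permutations and Hecke operators}

Let $W$ be the group of signed permutations of
$1 < \cdots < n < \overline{n} < \cdots < \overline{1}$.
It acts on $\RR^n$ and on functions of $\zz=(z_1,\dotsc,z_n)$: the generator $s_i$ exchanges $z_i$ and $z_{i+1}$ for $i<n$, and $s_n$ inverts $z_n$.
For $i<n$ we have $s_iw>w$ exactly when $w^{-1}(i)<w^{-1}(i+1)$, and we have $s_nw>w$ exactly when $w^{-1}(n)$ is unbarred.

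Let $q^{1/2},t,a,b,a',b'$ be indeterminates.
Put $t_0=-a'b'$, $t_n=-ab$, and $t_i=t$ for $0<i<n$.
Let $s_0$ send $z_1$ to $q^{-1}z_1^{-1}$, so that it inverts $\zeta=q^{-1/2}z_1^{-1}$.
Define $T_i=-1+\gamma_i(s_i-1)$ for $0\le i\le n$, where
\[
\gamma_0=\frac{(\zeta-a')(\zeta-b')}{1-\zeta^2},\qquad
\gamma_i=\frac{z_i/z_{i+1}-t}{1-z_i/z_{i+1}}\quad(0<i<n),\qquad
\gamma_n=\frac{(z_n-a)(z_n-b)}{1-z_n^2}.
\]
In the variables $z_i^{-1}$, these are the inverses of Noumi's operators, as given in~\cite{Sah99}, multiplied by $-t_i^{1/2}$.
They satisfy $(T_i-t_i)(T_i+1)=0$ and the affine braid relations of type $C_n$.
For $w\in W$, let $T_w$ and $t_w$ be the products of the $T_i$ and of the $t_i$ along a reduced word.

\subsection{Koornwinder polynomials}

Set
\[
Y_i=T_{i-1}^{-1}\dotsm T_1^{-1}\,T_0\,T_1\dotsm T_{n-1}\,T_n\,T_{n-1}\dotsm T_i .
\]

\begin{theorem}[{Sahi~\cite[\S6]{Sah99}}]
\label{thm:sahi}
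The Laurent polynomials in $\zz$ have a basis $\{E_\mu\}_{\mu\in\ZZ^n}$ with the following properties.
\begin{enumerate}
\item The coefficient of $\zz^\mu$ in $E_\mu$ is $1$.
Each $Y_i$ acts on $E_\mu$ by $q^{\mu_i}$ times a Laurent monomial in $t,t_0,t_n$.
\item Let $\lambda$ be a partition.
The span of the $E_\mu$ with $\mu\in W\lambda$ is stable under the $T_i$ and contains the monic Koornwinder polynomial $P_\lambda=P_\lambda(\zz;q,t;a,b,q^{1/2}a',q^{1/2}b')$.
The coefficients of $\zz^\kappa$ in $E_\mu$, for $\kappa,\mu\in W\lambda$, form a unitriangular matrix.
\end{enumerate}
\end{theorem}

\subsection{$R$-matrices and functional equations}

Let $V$ have a basis $\{e_f\}$ indexed by a finite set $\Sigma$ of \emph{spins}, and write $e_{fg}=e_f\otimes e_g$.
Fix scalars $h_{fg}$ with $h_{ff}\in\{t,-1\}$ and $h_{fg}h_{gf}=t$ for $f\ne g$.
For $\theta\in\RR^\Sigma$ with entries distinct modulo $\ZZ$, define
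\[
R_\theta(u)\,e_{fg}=h_{fg}\,e_{gf}+(1-t)\frac{u^{\lceil\theta_f-\theta_g\rceil}}{1-u}\,e_{fg}.
\]
For $m\in\ZZ^\Sigma$, let $G_m(x)e_f=x^{m_f}e_f$.
Comparing entries gives
\begin{equation}
\label{eq:gauge}
\bigl(G_m(y)\otimes G_m(x)\bigr)R_{\theta+m}(x/y)=R_\theta(x/y)\bigl(G_m(x)\otimes G_m(y)\bigr).
\end{equation}

Call $\theta$ \emph{small} if its entries lie in an interval of length less than $1$.
Then $R_\theta$ depends only on the order $\prec$ that $\theta$ induces on $\Sigma$:
\[
R_\theta(u)=H+\frac{1-t}{1-u},\qquad He_{fg}=h_{fg}\,e_{gf}+(t-1)[f\succ g]\,e_{fg}.
\]
The \emph{Hecke matrix} $H$ satisfies $(H-t)(H+1)=0$.

\begin{lemma}
\label{lem:exchange}
Let $\theta$ be small and $0<i<n$.
Suppose $\Psi=\sum_{\ff\in\Sigma^n}Z_\ff(\zz)e_\ff$ satisfies $R_\theta(z_i/z_{i+1})\Psi=\gamma_is_i\Psi$, where $R_\theta$ acts on the factors $i,i+1$ and $s_i$ acts on $\zz$.
Then $T_iZ_\ff=h_{f_{i+1}f_i}Z_{s_i\ff}$ whenever $f_i\preceq f_{i+1}$.
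\end{lemma}

\begin{proof}
With $u=z_i/z_{i+1}$ we have $T_i=\gamma_is_i-\frac{1-t}{1-u}$, so the hypothesis says $T_i\Psi=H\Psi$.
Take the coefficient of $e_\ff$.
\end{proof}

A column of a lattice model is described by a matrix $L=(L_{f'f})$ of operators on the space of its vertical edges.
Two of its vertices together give the map
\[
\MM e_{fg}=\sum_{f',g'}L_{f'f}L_{g'g}\,e_{f'g'}.
\]

\begin{lemma}
\label{lem:local}
Let $H,H'$ be the Hecke matrices of two orders that differ by exchanging adjacent spins $c,d$.
Suppose the only nonzero off-diagonal entries of $L$ are $L_{cd}$ and $L_{dc}$, the diagonal entries commute, and
\begin{equation}
\label{eq:spectator}
h_{fg}L_{gg}L_{f'f}=h_{f'g}L_{f'f}L_{gg}\qquad\text{for } f,f'\in\{c,d\},\ g\notin\{c,d\}.
\end{equation}
If $H'\MM=\MM H$ holds on the span of $e_{cc},e_{cd},e_{dc},e_{dd}$, then it holds on $V\otimes V$.
\end{lemma}

\begin{proof}
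If neither spin is $c$ or $d$, use that the diagonal entries commute.
Let $f,g$ be as in~\eqref{eq:spectator}.
Since $g$ lies on the same side of $c$ and $d$ in both orders, the terms with $t-1$ agree on $e_{fg}$ and on $e_{gf}$.
The remaining terms give~\eqref{eq:spectator} on $e_{fg}$.
They give the same equation on $e_{gf}$ because $h_{gf}=t/h_{fg}$.
\end{proof}

\section{Colored lattice models and Iwahori Whittaker functions}
\label{sec:whittaker}

In this section the \emph{colors} are $1<\cdots<n<\overline n<\cdots<\overline 1$, and a spin is a color or $0$.
Let $\nu_1\ge\cdots\ge\nu_n\ge0$ lie in $o+\ZZ$, where $o\in\{0,\frac12\}$.
When $o=\frac12$ we always set $b=-1$.
For $\tau\in W$, call $(\nu,\tau)$ \emph{admissible} if $s_i\tau<\tau$ whenever $s_i\nu=\nu$.

Choose $M\ge\nu_1$ in $o+\ZZ$.
The columns of the grid are grouped into \emph{blocks}, labeled $M,M-1,\dotsc,o$ from left to right.
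A block has one column of each color, in increasing order from left to right, except that block $0$ has only the unbarred colors.
A vertical edge carries $0$ or the color of its column, and a horizontal edge carries any spin.

There are $n$ pairs of rows, numbered from the top.
Each consists of a $\Gamma$ row above a $\Delta$ row, joined on the right by a U-turn.
Paths move down, rightward in $\Gamma$ rows, and leftward in $\Delta$ rows.
We record a vertex as (in, top; out, bottom), where ``in'' and ``out'' are its horizontal edges in the direction of travel.
The nonzero weights are in Table~\ref{tab:weights}.
In addition, the $i$-th pair of rows has a factor $z_i^{-M}$, and a factor $z_i$ for each colored horizontal edge joining two blocks.

\begin{table}[ht]
\[
\begin{array}{ccccccc}
\toprule
&(0,0;0,0)&(d,0;d,0)&(0,c;0,c)&(0,c;c,0)&(c,0;0,c)&(d,c;d,c)\\
\midrule
\Gamma&1&1&-t&1&1-t&t^{[d<c]}\\
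\Delta&1&1&-t&1&1-t&t^{[d>c]}\\
\bottomrule
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{cccccc}
\toprule
&0\to0&\jb\to j&j\to\jb&j\to j&\jb\to\jb\\
\midrule
o=0&\frac{(z-a)(z-b)}{z^2-t}&1&-ab&\frac{(t+ab)z^2-t(a+b)z}{z^2-t}&\frac{t+ab-(a+b)z}{z^2-t}\\
o=\frac12&\frac{(z-a)(z+1)}{z^2-t}&z&az&\frac{(1-a)z^3+(t-a)z^2}{z^2-t}&\frac{(t-a)z^2+t(1-a)z}{z^2-t}\\
\bottomrule
\end{array}
\]
\caption{Above: the vertices in a column of color $c$, with $d$ any color.
Below: the U-turns, read from the $\Gamma$ row to the $\Delta$ row, with $j$ unbarred and $z=z_i$.}
\label{tab:weights}
\end{table}

For admissible $(\nu,\tau)$ and $w\in W$, the model $\states_{\nu,\tau,w}$ has the following boundary.
For each $k$, the color $\overline{\tau^{-1}(k)}$ enters at the top of block $\nu_k$, and the color $w^{-1}(k)$ leaves at the left of the $k$-th $\Delta$ row.
All other boundary edges carry $0$.
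Admissibility ensures that the required top columns exist and that they appear from left to right in the order $k=1,\dotsc,n$.
The partition function $Z(\states_{\nu,\tau,w};\zz)$ is the sum, over all labelings of the inner edges, of the product of the weights.

Take $h_{00}=-1$ and $h_{fg}=t^{[f\le g]}$ otherwise, where $0$ counts as less than every color.
These scalars stay fixed, but we let $0$ take any position among the colors in the order $\prec$.
Let $R$ be the $R$-matrix with $0$ first.
Let $R'$ be the one with $0$ between $n$ and $\overline n$ if $o=0$, and with $0$ last if $o=\frac12$.

Let $F$ be the span of the labelings of a row of vertical edges.
A $\Gamma$ row, with its factors $z$ between blocks, is a map $\LL(z)\colon V\otimes F\to F\otimes V$ from the left and top edges to the bottom and right edges.
Put $\LL(y,x)=(\LL(y)\otimes1)(1\otimes\LL(x))$.

\begin{proposition}
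\label{prop:YBE}
The Yang--Baxter equation $R'(x/y)\,\LL(y,x)=\LL(x,y)\,R(x/y)$ holds.
\end{proposition}

\begin{proof}
In a column of color $c$, let $N\in\{0,1\}$ count the paths on a vertical edge, and let $\psi$ and $\psi^\dagger$ remove and insert a path.
The column has
\[
L_{00}=(-t)^N,\qquad L_{c0}=\psi,\qquad L_{0c}=(1-t)\psi^\dagger,\qquad L_{gg}=t^{N[g<c]}\quad(g\neq0).
\]
We apply Lemma~\ref{lem:local}, with $0$ just before $c$ for $H$ and just after $c$ for $H'$.
Equation~\eqref{eq:spectator} follows from $\psi t^N=t^{N+1}\psi$ and $t^N\psi^\dagger=\psi^\dagger t^{N+1}$.
Put $p_+=e_{0c}+e_{c0}$ and $p_-=e_{0c}-te_{c0}$.
Then
\begin{align*}
\MM e_{cc}&=e_{cc}+(1-t)\psi^\dagger p_+,&
\MM(e_{0c}+te_{c0})&=(1+t)\psi\, e_{cc}+(-t^2)^Np_+,\\
\MM e_{00}&=t^{2N}e_{00}+\psi\, p_-,&
\MM(e_{0c}-e_{c0})&=(t^2-1)\psi^\dagger e_{00}+(-1)^Np_-.
\end{align*}
The first line takes $t$-eigenvectors of $H$ to $t$-eigenvectors of $H'$, and the second does the same for the eigenvalue $-1$.
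Hence $H'\MM=\MM H$.

Passing an $R$-matrix through a column therefore moves $0$ past the color of that column.
A full block moves $0$ from first to last.
Between two blocks stands $G_m(y)\otimes G_m(x)$ with $m_f=[f\ne0]$.
It returns $0$ to the first position, by~\eqref{eq:gauge} with $(x,y)$ replaced by $(y^{-1},x^{-1})$.
After block $o$ we have reached $R'$.
\end{proof}

Let $\KK(z)$ be the operator on $V$ given by the U-turn weights.
Let $D$ multiply $e_c$ by $t$ when $c$ is a color of block $o$, and fix the other basis vectors.
Set
\[
K(z)=D^{-1}\KK(z),\qquad U(z)=\LL(t/z)^{-1}K(z)\,\LL(z).
\]

\begin{proposition}
\label{prop:inverse}
The map $\LL(z)$ is invertible, and a pair of rows acts on $V\otimes F$ by $z^{-M}t^NU(z)$, where $N$ counts all colored vertical edges.
\end{proposition}

\begin{proof}
A $\Gamma$ vertex acts diagonally, except when it has a single path of the color of its column.
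There, with the horizontal edge listed first, it acts by $\left(\begin{smallmatrix}1&1\\1-t&-t\end{smallmatrix}\right)$, whose inverse is $\left(\begin{smallmatrix}t&1\\1-t&-1\end{smallmatrix}\right)$.
So $t^NL^{-1}$ has the $\Delta$ weights, with an extra factor $t$ when the spin ``in'' is the color of the column.
This factor occurs once for each path that enters, from the right, a block containing its color.
For a path coming from another block, it turns the factor $z/t$ of $\LL(t/z)^{-1}$ into $z$.
For a path coming from the U-turn, it cancels $D^{-1}$.
\end{proof}

\begin{remark}
All four Yang--Baxter equations exist when $t\ne0$.
Indeed, $\Delta$ rows are inverse $\Gamma$ rows up to diagonal factors.
Moving both factors $\LL$ to the other side in Proposition~\ref{prop:YBE} gives the equation for two $\Delta$ rows.
Moving one factor gives a mixed equation, whose crossing is $R$ turned by a right angle: its entry at $\bigl((f,f'),(g,g')\bigr)$ is the coefficient of $e_{f'g'}$ in $R(u)e_{fg}$.
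At $u=\infty$ this matrix is the direct sum of a monomial and a triangular matrix, with determinant $\pm\prod_{f,g}h_{fg}$, a signed power of $t$.
The same holds for $R'$.
So the turned matrices are invertible for generic $u$, and their inverses solve the other mixed equation.
We will not need it.
\end{remark}

Below, a subscript $2$ means that an operator acts on the second copy of $V$.

\begin{proposition}
\label{prop:reflection}
The reflection equation holds:
\begin{equation}
\label{eq:RE}
R'(x/y)\,K_2(y)\,R'(t/xy)\,K_2(x)=K_2(x)\,R'(t/xy)\,K_2(y)\,R'(x/y).
\end{equation}
\end{proposition}

\begin{proof}
We first recall a standard Baxterization.
Let $H$ be the Hecke matrix of $R'$, and suppose that $(X-\kappa)(X+1)=0$ and $HX_2HX_2=X_2HX_2H$.
We claim that
\begin{equation}
\label{eq:baxter}
X+k_z,\qquad k_z=\frac{(1-\kappa)z^2+\eta z}{z^2-t},
\end{equation}
solves~\eqref{eq:RE} for every scalar $\eta$.
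Expanding and using the two quadratic relations, the difference of the two sides is
\[
(1-t)(HX_2-X_2H)\left(\frac{xy\,(k_x+k_y+\kappa-1)}{xy-t}-\frac{yk_x-xk_y}{y-x}\right).
\]
Both fractions equal $xy\bigl((1-\kappa)(xy+t)+\eta(x+y)\bigr)/\bigl((x^2-t)(y^2-t)\bigr)$, which proves the claim.

Let $o=0$.
Then $K(z)$ has the form~\eqref{eq:baxter} with $\kappa=-ab/t$, $\eta=-a-b$, and
\[
Xe_0=\kappa e_0,\qquad Xe_j=t\kappa\, e_{\jb},\qquad Xe_{\jb}=t^{-1}e_j+(\kappa-1)e_{\jb}.
\]
For the braid relation, split the pairs of spins into orbits of the rank two signed permutations, with $\overline 0=0$.
The orbits have representatives $(i,j)$, $(j,j)$, $(j,0)$ and $(0,0)$, where $i<j$ are unbarred.
After rescaling its basis, the span of each orbit is the module of the Hecke algebra of type $B_2$ induced from a character of the parabolic subalgebra fixing the representative.
The rescaling is consistent around the only cycle, the orbit of $(i,j)$, because both routes to $(\overline\imath,\jb)$ contribute $t^2(t\kappa)^2$.

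Let $o=\frac12$, and define an operator on the span of the colors by
\begin{equation}
\label{eq:J}
Je_j=t_ne_{\jb},\qquad Je_{\jb}=e_j+(t_n-1)e_{\jb}.
\end{equation}
On that span, $K(z)$ is $z/t$ times~\eqref{eq:baxter} with $X=J$, $\kappa=a$ and $\eta=t-a$.
So the same argument proves~\eqref{eq:RE} on pairs of colors, and it is trivial on $e_{00}$.
It remains to treat the span of $e_0\otimes p$ and $p\otimes e_0$, where $p$ is an eigenvector of $J$.
There
\[
R'(u)=\begin{pmatrix}\frac{(1-t)u}{1-u}&1\\ t&\frac{1-t}{1-u}\end{pmatrix},\qquad
K_2(z)=\KK_{00}(z)\begin{pmatrix}l_z&0\\0&1\end{pmatrix},\qquad
l_z=\frac{z(t-\xi z)}{t(z-\xi)},
\]
with $\xi=a$ for the eigenvalue $-1$ and $\xi=-1$ for the eigenvalue $a$.
The diagonal entries of~\eqref{eq:RE} agree for any $l_z$.
Both off-diagonal entries reduce to
\[
\frac{xl_y-yl_x}{y-x}=\frac{tl_xl_y-xy}{xy-t},
\]
and each side equals $xy(\xi^2-t)/\bigl(t(x-\xi)(y-\xi)\bigr)$.
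\end{proof}

\subsection{Mirrors}

Fix an admissible pair $(\nu,\tau)$ and abbreviate $Z_w=Z(\states_{\nu,\tau,w};\zz)$.

\begin{lemma}
\label{lem:typeA}
If $0<i<n$ and $s_iw>w$, then $Z_{s_iw}=T_iZ_w$.
\end{lemma}

\begin{proof}
We follow Sklyanin~\cite{Skl88}.
The definition of $U$ gives $K_2(x)\LL(y,x)=\LL(y,t/x)U_2(x)$.
Multiply~\eqref{eq:RE} on the right by $\LL(y,x)$, and move this factor to the left using the last identity and Proposition~\ref{prop:YBE}.
On both sides it arrives as $\LL(t/y,t/x)$, which we cancel:
\[
R(x/y)\,U_2(y)\,R(t/xy)\,U_2(x)=U_2(x)\,R(t/xy)\,U_2(y)\,R(x/y).
\]
Write $U(z)(e_0\otimes p)=\sum_fe_f\otimes B_f(z)p$ for $p\in F$.
Apply the equation to $e_{00}\otimes p$ and keep the terms in which both spins are colors.
The middle $R$-matrix then contributes only through $e_{0c}\mapsto te_{c0}$, so
\[
R(x/y)\sum_{c,d}e_{cd}\,B_d(y)B_c(x)=\frac{x/y-t}{1-x/y}\sum_{c,d}e_{cd}\,B_d(x)B_c(y).
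\]
By Proposition~\ref{prop:inverse}, the partition function with left colors $f_1,\dotsc,f_n$ is a matrix entry of $B_{f_n}(z_n)\dotsm B_{f_1}(z_1)$, times $(z_1\dotsm z_n)^{-M}$ and a fixed power of $t$.
Now apply Lemma~\ref{lem:exchange}, noting that $h_{dc}=1$ for $c<d$.
\end{proof}

\subsection{The last path}

\begin{lemma}
\label{lem:typeBC}
If $s_nw>w$, then $Z_{s_nw}=T_nZ_w$.
\end{lemma}

\begin{proof}
Only the last pair of rows involves $z=z_n$, and exactly one path enters it.
Say this path has color $d$ and enters in block $l$.
Let $\chi=\sum_c\chi_ce_c$, where $\chi_c$ is the total weight of the last pair when the path leaves with color $c$.
It suffices to show $T_n\chi_j=\chi_{\jb}$ for unbarred $j$.

Let $r\in\{0,\frac12,1\}$ be the rightmost block containing the color $d$.
The path either takes the U-turn or drops to the $\Delta$ row in a block $k$ with $r\le k\le l$.
Hence
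\begin{align*}
\chi&=z^{l-2o}\,\KK e_d+\KK_{00}\Bigl((1-t)\sum_{r\le k<l}z^{l-2k}-tz^{-l}\Bigr)e_d\\
&=z^l\Bigl(z^{-2o}\,\KK+\frac{(1-t)z^{2-2r}}{z^2-1}\,\KK_{00}\Bigr)e_d+\gamma_nz^{-l}e_d\\
&=z^l\Bigl(J+\frac{(1+ab)z^2-(a+b)z}{z^2-1}\Bigr)e_d+\gamma_nz^{-l}e_d.
\end{align*}
The second line sums the geometric series, and the third substitutes Table~\ref{tab:weights}, with $J$ given by~\eqref{eq:J} for either value of $o$.
The result is $\chi=(T_n+J+1-t_n)z^le_d$.
The operators $T_n$ and $J$ commute and satisfy the same quadratic relation, so $(T_n-J)(T_n+J+1-t_n)=0$.
Thus $T_n\chi=J\chi$, and the coefficient of $e_j$ gives the claim.
\end{proof}

\subsection{The first main theorem}

\begin{theorem}
\label{thm:first}
For every admissible pair $(\nu,\tau)$ and every $w\in W$, we have
\[
Z(\states_{\nu,\tau,w};\zz)=t_\tau\,T_wT_\tau^{-1}\zz^\nu.
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:typeA} and~\ref{lem:typeBC} give $Z_w=T_wZ_1=T_wT_\tau^{-1}Z_\tau$, so we may assume $w=\tau$.
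Put $f_k=\tau^{-1}(k)$.
The leftmost path enters with color $\overline{f_1}$ and must leave the first pair of rows with color $f_1$.
It therefore takes the first U-turn, and every other path crosses it twice going straight down.
This pair of rows has weight
\[
z_1^{\nu_1}\,t_n^{[f_1\text{ is barred}]}\prod_{l>1}t^{[f_1>f_l]+[f_1>\overline{f_l}]}.
\]
Repeating the argument shows that there is a single state.
Its factors $t$ and $t_n$ correspond to the positive roots that $\tau^{-1}$ makes negative, so its weight is $t_\tau\zz^\nu$.
\end{proof}

Since $t_iT_i^{-1}=T_i+1-t_i$, we may specialize $t,a,b$ to arbitrary values in the theorem.

\begin{example}
Let $a=-b=t^{1/2}$, $n=2$, $M=1$, $\nu=(1,1)$, $\tau=s_1$ and $w=s_1s_2s_1$.
There are two states.
The path entering as $\overline 2$ either goes straight through the first pair of rows, or takes the first U-turn and descends in block $0$.
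The weights add up to $t^3z_2/z_1-t^2(1-t)=t\,T_1T_2(z_1z_2)$.
\end{example}

\subsection{Whittaker functions and Demazure atoms}

Consider a split group over a nonarchimedean local field with uniformizer $\varpi$ and residue field of size $t^{-1}$.
Assume the dual group is semisimple of type $X\in\{B_n,C_n,D_n\}$.
In this subsection, roots, lengths, $w_0$ and the Weyl vector $\rho$ refer to type $X$, and $\tau,w$ lie in its Weyl group.
Let
\[
\overline\pi_i=(\zz^{\alpha_i}-1)^{-1}(1-s_{\alpha_i}),\qquad
\pi_i=\overline\pi_i+1,\qquad
\mathfrak T_i=(1-t)\overline\pi_i-t\zz^{-\alpha_i}s_{\alpha_i}.
\]
For dominant $\lambda$, the Demazure atoms and characters are $A_w=\overline\pi_w\zz^\lambda$ and $D_w=\pi_w\zz^\lambda$.

By~\cite[\S3]{BBBG24}, the standard Iwahori Whittaker functions $\phi_w$ are determined by their values at the elements $\varpi^{-\lambda}\tau$.
These values vanish unless $\nu=\lambda+\rho$ is dominant and $s\tau<\tau$ for each simple reflection $s$ fixing $\nu$.
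In that case
\[
\phi_w(\zz;\varpi^{-\lambda}\tau)=t^{\ell(\tau)}\mathfrak T_w\mathfrak T_\tau^{-1}\zz^\lambda .
\]

For such $(\lambda,\tau)$, let $Z^X_{\lambda,\tau,w}$ be $Z(\states_{\nu,\tau,w};\zz)$ with $(a,b)$ equal to $(t,-1)$, $(t^{1/2},-t^{1/2})$ or $(1,-1)$ in type $B$, $C$ or $D$ respectively.
Type $D$ needs one more convention.
There exactly one of $(\nu,\tau)$ and $(s_n\nu,s_n\tau)$ is admissible, namely the first if $\nu_n>0$, or if $\nu_n=0$ and $\tau^{-1}(n)$ is barred.
When it is the second, we use $-Z(\states_{s_n\nu,s_n\tau,w};\zz)$.

\begin{corollary}
In types $B$, $C$ and $D$ we have $Z^X_{\lambda,\tau,w}=\zz^\rho\phi_w(\zz;\varpi^{-\lambda}\tau)$.
For every dominant weight $\lambda$, including spin weights,
\[
Z^X_{\lambda,1,w}\big|_{t=0}=\zz^\rho A_w,\qquad
t^{-\ell(ww_0)}Z^X_{\lambda,w_0,ww_0}\big|_{t=0}=\zz^\rho D_w.
\]
\end{corollary}

\begin{proof}
We have $\zz^\rho\mathfrak T_i\zz^{-\rho}=-1+\frac{\zz^{\alpha_i}-t}{1-\zz^{\alpha_i}}(s_{\alpha_i}-1)$.
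This is $T_i$, except at the last node of type $D$.
In type $D$ we have $T_n=-s_n$ and $t_n=1$, and the operator for the last node is $T_nT_{n-1}T_n$.
Moving the letters $s_n$ of a reduced word to its end shows that $T_w=\zz^\rho\mathfrak T_w\zz^{-\rho}$ and $t_w=t^{\ell(w)}$ in this type too.
Also $T_{s_n\tau}^{-1}\zz^{s_n\nu}=-T_\tau^{-1}\zz^\nu$.
The first claim now follows from Theorem~\ref{thm:first}.
For the others, $\mathfrak T_i$ and $t\mathfrak T_i^{-1}$ become $\overline\pi_i$ and $\pi_i$ at $t=0$, and $\mathfrak T_{ww_0}\mathfrak T_{w_0}^{-1}=\mathfrak T_{w^{-1}}^{-1}$.
\end{proof}

\begin{proposition}
Let $\lambda$ be a partition, $X\in\{B_n,C_n\}$ and $t=0$.
Merging each full block into one column identifies the states of $\states_{\lambda+\rho,1,w}$ of nonzero weight with those of the atom model of~\cite[\S3]{BS22}.
The weights agree up to the factor $(z_1\dotsm z_n)^{\rho_n}$.
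\end{proposition}

\begin{proof}
A row can lower the number of paths in a block only if it enters the block empty.
If the block holds two or more paths, the first one met must then go straight down or cross the second, and both have weight $0$.
As the bottom boundary is empty, no block ever holds two paths.
The surviving configurations of a block are the vertices of~\cite{BS22}: no path goes straight down alone, and when two paths meet, the larger color continues in a $\Gamma$ row and the smaller in a $\Delta$ row.
Our colors $j,\jb$ are called $\overline c_j,c_j$ there.

In type $B$, the nonzero U-turns $0\to0$, $\jb\to j$, $j\to j$ have weights $1+z^{-1}$, $z$, $z$.
These are $z$ times the weights in~\cite{BS22}.
In type $C$, an unbarred color cannot enter the U-turn.
So a $\Gamma$ row that enters an occupied block $0$ empty has weight $0$, and as above block $0$ is empty between pairs of rows.
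This block and the U-turn then combine to give the same three configurations, with weights $1$, $z^2$, $z^2$.
These are $z^2$ times the weights in~\cite{BS22}.
Finally, with $m$ full blocks, the weights of~\cite{BS22} have $z^{1-m}$ in place of our $z^{-M}$, which gives the stated factor.
\end{proof}

\section{Colored lattice models and Koornwinder polynomials}
\label{sec:koornwinder}

We now let all six parameters be free, and we take real numbers as colors.
Fix $\vartheta_1,\dotsc,\vartheta_r>0$ such that $1,\vartheta_1,\dotsc,\vartheta_r$ are linearly independent over $\QQ$, and let $\Sigma=\{\pm\vartheta_1,\dotsc,\pm\vartheta_r\}$.
Write a color as $c=\rd c+\{c\}$, with $\rd c\in\ZZ$ and $|\{c\}|<\frac12$.
We apply this notation to vectors entrywise.

A \emph{wall} is a triple $(c,d,k)$ of colors $c<d$ and an integer $0<k<d-c$.
Its \emph{time} is $k/(d-c)$.
By linear independence, the only other wall with the same time is its \emph{twin} $(-d,-c,k)$.
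A wall with $d=-c$ is its own twin and is called \emph{single}.

The grid has $n$ rows, with parameters $z_1,\dotsc,z_n$ from top to bottom, and one column for each wall.
The columns are ordered from left to right by time, and of two twins the one with $c+d<0$ comes first.
Horizontal edges carry colors, and vertical edges carry nonnegative integers.
Define
\[
N|m\rangle=m|m\rangle,\qquad \varphi|m\rangle=(1-t^m)|m-1\rangle,\qquad \varphi^\dagger|m\rangle=|m+1\rangle.
\]
In the column $(c,d,k)$, a vertex with left color $f$, right color $f'$, top label $m'$ and bottom label $m$ has weight $\langle m'|L_{f'f}(z)|m\rangle$.
The nonzero entries of $L(z)$ are
\begin{equation}
\label{eq:boson}
L_{dc}(z)=z^{-k}\varphi,\qquad L_{cd}(z)=z^k\varphi^\dagger,\qquad L_{ff}(z)=t^{N[c<f<d]}.
\end{equation}

The ends of the columns are weighted as follows.
Let $(x;t)_m=\prod_{j=0}^{m-1}(1-xt^j)$.
The Rogers--Szeg\H{o} polynomials $S_m=S_m(x,y)$ are defined by $S_{-1}=0$, $S_0=1$ and
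\begin{equation}
\label{eq:RS}
S_{m+1}=(x+y)S_m-xy(1-t^m)S_{m-1}.
\end{equation}
Put $(x_k,y_k)=(1,ab)$ for even $k$ and $(x_k,y_k)=(-a,-b)$ for odd $k$.
Define $x_k',y_k'$ in the same way from $a',b'$.
Two distinct twins are joined by U-turns at the top and at the bottom, so they share their top label and their bottom label.
With $\epsilon=[c<0<d]$, an end with label $m$ has the following weight.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{ccc}
\toprule
&\text{top}&\text{bottom}\\
\midrule
\text{single column}&q^{km/2}\,S_m(x_k',y_k')&S_m(x_k,y_k)/(t;t)_m\\
\text{pair of twins}&q^{km}\bigl(t_0^m\,t^{m(m-1)/2}\bigr)^\epsilon(t;t)_m&\bigl(t_n^m\,t^{-m(m+1)/2}\bigr)^\epsilon/(t;t)_m\\
\bottomrule
\end{array}
\]

For $\cc\in\Sigma^n$, put the color $c_i$ on the right boundary of row $i$, with weight $z_i^{\rd{c_i}}$.
All other edges, including those of the left boundary, are summed over.
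Let $Z_\cc(\zz)$ be the resulting partition function.
The labels in a column differ from its top label $m$ by at most $n$, and the top weight is divisible by $q^{m/2}$.
So $Z_\cc$ is a Laurent polynomial in $\zz$ with coefficients in $\QQ(t,a,b,a',b')[[q^{1/2}]]$.

\subsection{Crossing a wall}

In this section we take $h_{fg}=-t^{[f<g]}$.
Put $\sigma_j=x_j+y_j$ and
\[
\delta_j(z)=\frac{\sigma_jz^j+\sigma_{j+1}z^{j+1}}{z^2-1}\qquad(j\in\ZZ).
\]
Then
\begin{equation}
\label{eq:delta}
\delta_{j+2}=z^2\delta_j,\qquad \delta_{j+1}=\delta_j+\sigma_jz^j,\qquad \delta_0(z_n)=-1-\gamma_n.
\end{equation}
Define $\sigma'_j$ and $\delta_j'$ likewise from $a',b'$.
With $\zeta=q^{-1/2}z^{-1}$, the bottom and top $K$-matrices are
\[
K_\theta(z)e_f=t_n^{[f<0]}e_{-f}+\delta_{\lceil2\theta_f\rceil}(z)\,e_f,\qquad
K'_\theta(z)e_f=t_0^{[f>0]}e_{-f}+\delta'_{\lceil-2\theta_f\rceil}(\zeta)\,e_f.
\]

Let $\theta$ move along the ray $\theta_f=\omega f$, where $0<\omega\le1$.
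A difference $\theta_d-\theta_c$ with $c<d$ equals an integer $k$ exactly at the time of the wall $(c,d,k)$.
So $R_\theta$, $K_\theta$ and $K'_\theta$ change only at these times.
Fix one such time, and let $\theta^-$ and $\theta^+$ be points of the ray just before and just after it.
Let $L(z)$ now be the matrix of the single column, or the product of the matrices of the two twins, with this time.
Let $\langle\mathsf T|$ and $|\mathsf B\rangle$ be the vectors of top and bottom weights.

\begin{proposition}
\label{prop:wallYBE}
Put $\MM(x,y)e_{fg}=\sum_{f',g'}L_{f'f}(x)L_{g'g}(y)\,e_{f'g'}$.
Then the Yang--Baxter equation
$R_{\theta^+}(x/y)\,\MM(x,y)=\MM(y,x)\,R_{\theta^-}(x/y)$ holds.
\end{proposition}

\begin{proof}
Distinct twins involve disjoint pairs of colors, so we may cross their hyperplanes in $\RR^\Sigma$ one at a time.
It therefore suffices to treat one column~\eqref{eq:boson}, with $\theta^\pm$ on the two sides of a generic point of the hyperplane $\theta_d-\theta_c=k$.
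Choose $m\in\ZZ^\Sigma$ such that $m_d-m_c=k$ and both $\theta^\pm-m$ are small.
Then $L(z)=G_m(z)^{-1}L(1)G_m(z)$.
By~\eqref{eq:gauge}, the claim reduces to $H'\MM=\MM H$ for $\MM=\MM(1,1)$, where $d$ comes just before $c$ for $H$ and just after $c$ for $H'$.

We apply Lemma~\ref{lem:local}.
Equation~\eqref{eq:spectator} is trivial unless $c<g<d$, and then it follows from $\varphi t^N=t^{N+1}\varphi$ and $t^N\varphi^\dagger=\varphi^\dagger t^{N+1}$.
On the span of $e_{cc},e_{cd},e_{dc},e_{dd}$, the $(-1)$-eigenspace of $H$ has basis $e_{cc}$, $e_{dd}$, $e_{cd}+te_{dc}$, and that of $H'$ consists of the symmetric tensors.
The tensors $\MM e_{cc}$ and $\MM e_{dd}$ are symmetric because $L_{cc}=L_{dd}=1$.
So is $\MM(e_{cd}+te_{dc})$, because $1+t\varphi^\dagger\varphi=\varphi\varphi^\dagger+t$.
Finally,
\[
\MM(e_{cd}-e_{dc})=t^N(e_{cd}-te_{dc}),
\]
so $\MM$ takes the $t$-eigenvector of $H$ to that of $H'$.
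\end{proof}

\begin{proposition}
\label{prop:wallK}
The ends of the columns satisfy
\begin{align*}
K_{\theta^+}(z)L(z)\,|\mathsf B\rangle&=L(z^{-1})K_{\theta^-}(z)\,|\mathsf B\rangle,\\
\langle\mathsf T|\,K'_{\theta^+}(z)L(z)&=\langle\mathsf T|\,L(q^{-1}z^{-1})K'_{\theta^-}(z).
\end{align*}
\end{proposition}

\begin{proof}
\emph{A single column.}
For $f\ne c,d$ we have $L_{ff}=L_{-f,-f}$, and the $K$-matrices do not change on $e_{\pm f}$.
So only the span of $e_c,e_d$ matters.
There
\[
K_{\theta^-}=\begin{pmatrix}\delta_{1-k}&1\\ t_n&\delta_k\end{pmatrix},\qquad
K_{\theta^+}=\begin{pmatrix}\delta_{-k}&1\\ t_n&\delta_{k+1}\end{pmatrix},\qquad
L(z)=\begin{pmatrix}1&z^k\varphi^\dagger\\ z^{-k}\varphi&1\end{pmatrix}.
\]
By~\eqref{eq:delta},
\[
K_{\theta^+}L(z)-L(z^{-1})K_{\theta^-}=\diag(z^{-k},-z^k)\,(\varphi+ab\,\varphi^\dagger-\sigma_k).
\]
The computation at the top is the same, in the basis $e_d,e_c$, with $z,a,b,\varphi,\varphi^\dagger$ replaced by $\zeta,a',b',q^{-k/2}\varphi^\dagger,q^{k/2}\varphi$.
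We therefore need
\begin{equation}
\label{eq:DEHP}
(\varphi+ab\,\varphi^\dagger-\sigma_k)|\mathsf B\rangle=0,\qquad
\langle\mathsf T|(q^{-k/2}\varphi^\dagger+a'b'q^{k/2}\varphi-\sigma'_k)=0.
\end{equation}
In coordinates, each of these is the recurrence~\eqref{eq:RS}.

\emph{A pair of twins.}
Let $(c,d,k)$ be the first twin, and let subscripts $1,2$ refer to the two columns.
We have $L_{ff}=t^{N_1[c<f<d]+N_2[-d<f<-c]}$, and the other nonzero entries are
\[
L_{dc}=z^{-k}\varphi_1t^{\epsilon N_2},\quad L_{cd}=z^k\varphi_1^\dagger,\quad
L_{-c,-d}=z^{-k}\varphi_2t^{\epsilon N_1},\quad L_{-d,-c}=z^k\varphi_2^\dagger.
\]
No $2\theta_f$ crosses an integer at this time, so the $K$-matrices do not change.
At the crossing, $\theta_d-\theta_c=\theta_{-c}-\theta_{-d}=k$.
Hence, by $\delta_{j+2}=z^2\delta_j$, the diagonal parts of the $K$-matrices satisfy the two equations by themselves.
For the off-diagonal parts we need, for all $f$ and $f'$,
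\begin{align*}
t_n^{[f'<0]}L_{f'f}(z)|\mathsf B\rangle&=t_n^{[f<0]}L_{-f',-f}(z^{-1})|\mathsf B\rangle,\\
t_0^{[f'>0]}\langle\mathsf T|L_{f'f}(z)&=t_0^{[f>0]}\langle\mathsf T|L_{-f',-f}(q^{-1}z^{-1}).
\end{align*}
For $f=f'$ these hold because $N_1=N_2$ at both ends.
For $f\ne f'$ they become
\[
\varphi_1t^{\epsilon N_2}|\mathsf B\rangle=t_n^\epsilon\,\varphi_2^\dagger|\mathsf B\rangle,\qquad
q^kt_0^\epsilon\,\langle\mathsf T|\varphi_1t^{\epsilon N_2}=\langle\mathsf T|\varphi_2^\dagger,
\]
together with the same equations with $1$ and $2$ exchanged.
In terms of the end weights $\mathsf B_m$ and $\mathsf T_m$, they say
\[
(1-t^{m+1})\,t^{\epsilon(m+1)}\,\mathsf B_{m+1}=t_n^\epsilon\,\mathsf B_m,\qquad
\mathsf T_{m+1}=q^kt_0^\epsilon\,t^{\epsilon m}(1-t^{m+1})\,\mathsf T_m.
\]
The weights in the table satisfy these recurrences.
\end{proof}

\subsection{Following the ray}

\begin{lemma}
\label{lem:qKZ}
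The partition functions satisfy
\begin{subequations}
\label{eq:functional}
\begin{align}
T_iZ_\cc&=-t^{[c_i>c_{i+1}]}Z_{s_i\cc}&&\text{if $0<i<n$ and $\{c_i\}\le\{c_{i+1}\}$},\label{eq:fi}\\
T_nZ_\cc&=-t_n^{[c_n>0]}Z_{s_n\cc}&&\text{if }\{c_n\}<0,\label{eq:fn}\\
T_0Z_{(-c_1,c_2,\dotsc,c_n)}&=-q^{\rd{c_1}}t_0^{[c_1>0]}Z_\cc&&\text{if }\{c_1\}<0.\label{eq:f0}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
For a function $\Psi(\zz)$ with values in $V^{\otimes n}$, consider the system
\begin{equation}
\label{eq:qKZ}
R_\theta(z_i/z_{i+1})\Psi=\gamma_is_i\Psi,\qquad
K_\theta(z_n)\Psi=-\gamma_ns_n\Psi,\qquad
K'_\theta(z_1)\Psi=-\gamma_0s_0\Psi.
\end{equation}
The three matrices act on the factors $(i,i+1)$, $n$ and $1$ respectively.

At the start of the ray, the constant vector $\Psi=\sum_{\ff\in\Sigma^n}e_\ff$ is a solution.
Indeed, $\theta$ is small and induces the usual order, so every row of $H$ sums to $-1$.
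The rows of $K_\theta$ sum to $1+\delta_0$ or $t_n+\delta_1$, and both equal $-\gamma_n$ by~\eqref{eq:delta}.
The same argument applies to $K'_\theta$.

The columns with a given time act on $V^{\otimes n}$ by the matrix
\[
Q(\zz)_{\ff',\ff}=\langle\mathsf T|L_{f_1'f_1}(z_1)\dotsm L_{f_n'f_n}(z_n)|\mathsf B\rangle.
\]
Propositions~\ref{prop:wallYBE} and~\ref{prop:wallK} give
\[
R_{\theta^+}Q=(s_iQ)R_{\theta^-},\qquad K_{\theta^+}Q=(s_nQ)K_{\theta^-},\qquad K'_{\theta^+}Q=(s_0Q)K'_{\theta^-}.
\]
So $Q$ takes a solution for $\theta^-$ to a solution for $\theta^+$.
Since the left boundary is free, it follows that $\sum_\cc\zz^{-\rd\cc}Z_\cc e_\cc$ solves~\eqref{eq:qKZ} at the end of the ray, where $\theta_f=f$.

Now multiply this vector by $G_m(z_1)\otimes\dotsm\otimes G_m(z_n)$, with $m_f=\rd f$.
By~\eqref{eq:gauge} and~\eqref{eq:delta}, the result $\sum_\cc Z_\cc e_\cc$ solves~\eqref{eq:qKZ} for the small vector $\theta_f=\{f\}$, with one change: the entry of $K'_\theta$ taking $e_f$ to $e_{-f}$ is multiplied by $(qz_1)^{\rd f}z_1^{-\rd f}=q^{\rd f}$.
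Lemma~\ref{lem:exchange} gives~\eqref{eq:fi}.
Since $T_n=\delta_0+\gamma_ns_n$ and $T_0=\delta'_0+\gamma_0s_0$, the coefficients of $e_\cc$ in the second equation and of $e_{(-c_1,c_2,\dotsc,c_n)}$ in the third give~\eqref{eq:fn} and~\eqref{eq:f0}.
\end{proof}

To normalize $Z_\cc$, call a state \emph{straight} if no row changes color.
Let $\|\cdot\|$ be the Euclidean norm.

\begin{lemma}
\label{lem:straight}
Suppose a state with right boundary $\cc$ has weight a nonzero multiple of $\zz^\kappa$.
Then $\|\kappa+\{\cc\}\|\le\|\cc\|$, with equality if and only if the state is straight.
\end{lemma}

\begin{proof}
Let $\ff(\omega)\in\RR^n$ be the vector of colors just to the right of the columns with time less than $\omega$.
A single column changes only signs.
In a pair of twins, the net number of changes $c\to d$ equals the net number of changes $-d\to-c$, since both equal the bottom label minus the top label.
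Hence $\|\ff(\omega)\|=\|\cc\|$ for all $\omega$.

If the color of row $i$ jumps by $\pm(d-c)$ at time $k/(d-c)$, the weight gains a factor $z_i^{\mp k}$.
Summation by parts gives
\[
\int_0^1\ff(\omega)\,d\omega=\cc+(\kappa-\rd\cc)=\kappa+\{\cc\}.
\]
By the triangle inequality, this vector has norm at most $\|\cc\|$, with equality exactly when $\ff$ is constant.
A row cannot change color in both of two twins, so $\ff$ is constant exactly when the state is straight.
\end{proof}

Thus the coefficient $\Omega(\cc)$ of $\zz^{\rd\cc}$ in $Z_\cc$ comes from the straight states alone.
In such a state each column has a constant label.
Put $n_{c,d}=\#\{i : c<c_i<d\}$ and $u=q^{k/2}t^{n_{c,d}}$.
Summing over the labels gives
\begin{equation}
\label{eq:Omega}
\Omega(\cc)=\prod_{\text{pairs}}\frac1{1-q^k(t_0t_n/t)^\epsilon\,t^{n_{c,d}+n_{-d,-c}}}
\ \prod_{\text{singles}}\ \sum_{m\ge0}\frac{S_m(x_k,y_k)S_m(x'_k,y'_k)}{(t;t)_m}\,u^m .
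\end{equation}
This is a power series in $q^{1/2}$ with constant term $1$, and $\Omega(w\cc)=\Omega(\cc)$ for $w\in W$.
By the $q$-Mehler formula~\cite[\S13.1]{Ism05}, the inner sum is the product
\[
\frac{(aba'b'u^2;t)_\infty}{(x_kx'_ku;t)_\infty\,(x_ky'_ku;t)_\infty\,(y_kx'_ku;t)_\infty\,(y_ky'_ku;t)_\infty}.
\]

\subsection{The second main theorem}

Call $\cc\in\Sigma^n$ \emph{sorted} if $\{c_1\}\le\cdots\le\{c_n\}<0$.
Every $\mu\in\ZZ^n$ equals $\rd\cc$ for some set of colors and some sorted $\cc$: take $c_i=\mu_i-\varepsilon_i$ with generic $\frac12>\varepsilon_1>\cdots>\varepsilon_n>0$.

\begin{theorem}
\label{thm:second}
Let $\cc$ be sorted and $\mu=\rd\cc$.
Then
\[
Z_\cc(\zz)=\Omega(\cc)\,E_\mu(\zz).
\]
More generally, $Z_{w\cc}=\Omega(\cc)E^w_\mu$ for every $w\in W$, where $E^w_\mu$ is the scalar multiple of $T_wE_\mu$ in which $\zz^{w\mu}$ has coefficient $1$.
\end{theorem}

\begin{proof}
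We apply the factors of $Y_i$ to $Z_\cc$ from right to left using~\eqref{eq:functional}, ignoring signs and monomials in $t,t_0,t_n$.
Since $\cc$ is sorted, $T_{n-1}\dotsm T_i$ moves $c_i$ to the last position, and $T_n$ replaces it by $-c_i$.
Now $\{-c_i\}>0$ exceeds all the other fractional parts, so $T_1\dotsm T_{n-1}$ moves $-c_i$ to the first position.
Then $T_0$ replaces it by $c_i$ and contributes $q^{\mu_i}$.
The resulting word is also the one produced by applying $T_1\dotsm T_{i-1}$ to $Z_\cc$, so $T_{i-1}^{-1}\dotsm T_1^{-1}$ brings us back to $Z_\cc$.

Therefore $Y_i$ acts on $Z_\cc$ by $q^{\mu_i}$ times a nonzero scalar that does not involve $q$.
Expand $Z_\cc$ in the basis of Theorem~\ref{thm:sahi}, over the field of Laurent series in $q^{1/2}$.
Only $E_\mu$ has eigenvalues of this form, so $Z_\cc$ is a multiple of $E_\mu$.
The multiple is the coefficient of $\zz^\mu$, which is $\Omega(\cc)$.

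The vector $\{\cc\}$ is antidominant.
So if $s_iw>w$, then $w\cc$ satisfies the hypothesis of~\eqref{eq:fi} or~\eqref{eq:fn} for the index $i$.
By induction on the length, $Z_{w\cc}$ is a nonzero multiple of $T_wZ_\cc$.
Its coefficient of $\zz^{w\mu}$ is $\Omega(w\cc)=\Omega(\cc)\ne0$, which completes the proof.
\end{proof}

\begin{example}
Let $n=r=1$ and $c_1=\vartheta_1\in(\frac12,1)$.
There is one column, which is single with $k=1$, and $Z_\cc=z\langle\mathsf T|\mathsf B\rangle+\langle\mathsf T|\varphi|\mathsf B\rangle$.
Eliminating $\langle\mathsf T|\varphi^\dagger|\mathsf B\rangle$ between the two equations~\eqref{eq:DEHP} gives the nonsymmetric Askey--Wilson polynomial
\[
E_1=z+\frac{q^{1/2}ab(a'+b')-a-b}{1-qaba'b'}.
\]
\end{example}

For the symmetric polynomials we use repeated colors.
Given a partition $\lambda=(\lambda_1,\dotsc,\lambda_n)$, choose $\frac12>\varepsilon_1\ge\cdots\ge\varepsilon_n>0$, generic subject to $\varepsilon_i=\varepsilon_j$ exactly when $\lambda_i=\lambda_j$.
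Put $\cc=\lambda-\varepsilon$ and $\Sigma=\{\pm c_1,\dotsc,\pm c_n\}$.
For each $\kappa\in W\lambda$, choose $\cc^\kappa\in W\cc$ with $\rd{\cc^\kappa}=\kappa$.

\begin{corollary}
\label{cor:symmetric}
For every partition $\lambda$, we have
\[
P_\lambda(\zz)=\frac1{\Omega(\cc)}\sum_{\kappa\in W\lambda}Z_{\cc^\kappa}(\zz).
\]
\end{corollary}

\begin{proof}
For $\kappa,\kappa'\in W\lambda$, the rearrangement inequality gives
\[
\|\kappa'+\{\cc^\kappa\}\|\ge\|\lambda-\varepsilon\|=\|\cc^\kappa\|.
\]
By Lemma~\ref{lem:straight}, the monomial $\zz^{\kappa'}$ occurs in $Z_{\cc^\kappa}$ only if $\kappa'=\kappa$.
So each $\zz^\kappa$ with $\kappa\in W\lambda$ has coefficient $1$ on both sides.
By Theorems~\ref{thm:second} and~\ref{thm:sahi}(2), both sides lie in the span of the $E_\mu$ with $\mu\in W\lambda$, and an element of that span is determined by these coefficients.
\end{proof}

The columns and their weights in Corollary~\ref{cor:symmetric} can be chosen to depend only on the set of distinct parts of $\lambda$.
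Each summand is thus a matrix product $\langle\mathbf T|\mathbf A_{f_1}(z_1)\dotsm\mathbf A_{f_n}(z_n)|\mathbf B\rangle$, where $\mathbf A_f(z)$ is the operator of one row with right color $f$.
Neither the operators nor the boundary vectors depend on $n$ or on the multiplicities of the parts.

\end{document}
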